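\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}

\title{Hamiltonian cycles and vertex connectivity in generating graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} For a finite $2$-generated group $G$, let $\Delta(G)$ be the generating graph of $G$ with its isolated vertices removed. Harper and Lucchini asked whether $\Delta(G)$ is Hamiltonian whenever $|G|\geq 3$, and whether its vertex connectivity always equals its minimum degree. We answer the first question in the negative: even for supersoluble groups of odd order, the longest path can contain an arbitrarily small proportion of the vertices. We show that the second question has a positive answer for all soluble groups and for all but finitely many simple groups.

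\section{Introduction}

Join two distinct elements of a finite group $G$ when they generate $G$. The resulting graph is the generating graph of $G$, and $\Delta(G)$ denotes the subgraph induced on its non-isolated vertices.

If $G$ is a nonabelian simple group, then every nontrivial element is a vertex of $\Delta(G)$ by a theorem of Guralnick and Kantor \cite{GK}, and $\Delta(G)$ has diameter $2$ by a theorem of Breuer, Guralnick and Kantor \cite{BGK}. Crestani and Lucchini \cite{CL} proved that $\Delta(G)$ is connected when $G$ is soluble, and Lucchini \cite{L} showed that its diameter is then at most $3$. It has been conjectured that $\Delta(G)$ is always connected. Lucchini and Nemmi \cite{LN} proved this for large almost simple groups and reduced the conjecture to groups with trivial soluble radical.

Hamiltonian cycles were studied by Breuer, Guralnick, Lucchini, Mar\'oti and Nagy \cite{BGLMN}. They conjectured that $\Delta(G)$ is Hamiltonian if $|G|\geq 4$ and every proper quotient of $G$ is cyclic, and they proved this for soluble groups and for large simple groups.

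Recall that the vertex connectivity $\kappa$ of a graph is the least number of vertices whose removal disconnects it, with the convention $\kappa(K_n)=n-1$. It is at most the minimum degree $\delta$, and the graph is \emph{maximally connected} if $\kappa=\delta$. Harper and Lucchini \cite{HL} showed that $\Delta(G)$ is maximally connected and Hamiltonian for every $2$-generated nilpotent group of order at least $3$. They asked whether these two properties hold for all finite $2$-generated groups of order at least $3$, see \cite[Questions 1 and 2]{HL}.

Our first result settles the question on Hamiltonian cycles. We write $D_{2n}$ for the dihedral group of order $2n$.

\begin{theorem}\label{t:ham}
\begin{enumerate}[(i)]
\item The group $G=D_{30}\times D_{210}$ is $2$-generated, and $\Delta(G)$ has no Hamiltonian path.
\item Let $p$ be a prime and let $\epsilon>0$. There is a $2$-generated supersoluble group $G$, whose order has smallest prime divisor $p$, such that every path in $\Delta(G)$ contains a proportion less than $\epsilon$ of the vertices.
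\item There is a $2$-generated nonabelian soluble group $G$ with $|G:G'|=2$ such that $\Delta(G)$ is not Hamiltonian.
\end{enumerate}
\end{theorem}

Part (iii) shows that the answer stays negative when all abelian quotients are required to be cyclic. Each of these groups has a noncyclic proper quotient, so the conjecture of \cite{BGLMN} is not affected.

Maximal connectivity, on the other hand, extends well beyond nilpotent groups.

\begin{theorem}\label{t:sol}
If $G$ is a nontrivial finite $2$-generated soluble group, then $\Delta(G)$ is maximally connected.
\end{theorem}

\begin{theorem}\label{t:simple}
The graph $\Delta(G)$ is maximally connected for all but finitely many finite simple groups $G$.
\end{theorem}

We do not decide whether $\Delta(G)$ is maximally connected for every finite group.

To prove Theorem \ref{t:sol} by induction we strengthen it by weighting the vertices. Write $x\sim y$, and call $x$ and $y$ adjacent, if $\langle x,y\rangle=G$. Here we allow $x=y$, which matters only if $G$ is cyclic. Put
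$$\Lambda(x)=\{y\in G: x\sim y\},\qquad d(x)=|\Lambda(x)|,\qquad V(G)=\{x\in G: d(x)>0\}.$$
The \emph{weight} of $y\in V(G)$ is
$$w(y)=\max_{x\sim y}\frac{1}{d(x)}.$$
Elements outside $V(G)$ have weight $0$, and the weight of a set is the sum of the weights of its elements. A \emph{separation} is a triple $(A,T,B)$ of disjoint sets with union $V(G)$, such that $A$ and $B$ are nonempty and no element of $A$ is adjacent to an element of $B$. We say that $G$ has \emph{property} (W) if $w(T)\geq 1$ for every separation.

\begin{propn}\label{p:step}
Let $N$ be an abelian minimal normal subgroup of a finite $2$-generated group $G$. If $|N|=2$, assume that $N$ has no complement in $G$. If $G/N$ has property {\rm (W)}, then so does $G$.
\end{propn}

The proof combines the method of atoms, due to Mader \cite{Mader} and Watkins \cite{Watkins}, with Gasch\"utz's count of complements \cite{Gaschutz}. It also adapts two ideas that Lucchini and Nemmi \cite{LN} use for connected components: invariance under conjugation, and a comparison of complements along a triangle $x,y,xy$. Only Theorem \ref{t:simple} depends on the classification of the finite simple groups.

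All groups below are finite, and groups act on the right. Section \ref{s:pre} contains lemmas on separations and on complements. Theorem \ref{t:ham} is proved in \S\ref{s:ham}, Proposition \ref{p:step} and Theorem \ref{t:sol} in \S\ref{s:sol}, and Theorem \ref{t:simple} in \S\ref{s:simple}.

\section{Preliminaries}\label{s:pre}

Throughout this section $G$ is $2$-generated and $V=V(G)$. Note that $w$ is $\Aut(G)$-invariant and that $w(\Lambda(x))\geq 1$ for $x\in V$. So the first lemma applies with $u=w$.

\begin{lem}\label{l:atom}
Let $u$ be a positive $\Aut(G)$-invariant function on $V$, extended additively to subsets, such that $u(\Lambda(x))\geq 1$ for all $x\in V$. If there is a separation $(A,T,B)$ with $u(T)<1$, then there is one which also has the following properties.
\begin{enumerate}[(i)]
\item $u(A)\leq u(B)$, and every element of $T$ has a neighbour in $B$.
\item Every element of $A$ has a neighbour in $A$, and every element of $B$ has a neighbour in $B$.
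\item Let $\sigma\in\Aut(G)$. If $A^\sigma$ meets $B$, then $A^\sigma\subseteq B$. If $A^\sigma$ meets $A$, then $\sigma$ stabilises each of $A$, $T$ and $B$.
\item The sets $A$, $T$ and $B$ are unions of conjugacy classes of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
For $X\subseteq V$, let $\partial X$ be the set of elements outside $X$ with a neighbour in $X$, and put $X^*=V\setminus(X\cup\partial X)$. Call $X$ separating if $X$ and $X^*$ are nonempty. Let $m$ be the least value of $u(\partial X)$ on separating sets, so that $m<1$. A separating set attaining this value is a fragment. If $X$ is a fragment, then $X^*$ is separating and $\partial (X^*)\subseteq\partial X$. Hence $X^*$ is a fragment and $\partial (X^*)=\partial X$.

Choose a fragment $A$ with $u(A)$ minimal, and put $T=\partial A$ and $B=A^*$. Then (i) holds. Since $u(T)<1$, no set $\Lambda(x)$ with $x\in V$ lies in $T$, and (ii) follows.

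Let $F=A^\sigma$, and let $X$ be a fragment meeting $F$. Comparing the contributions of each vertex to the two sides, we have
$$u(\partial(F\cap X))+u(\partial(F\cup X))\leq u(\partial F)+u(\partial X)=2m.$$
If $F\cup X$ is separating, then $u(\partial(F\cup X))\geq m$. If not, then $u(F)\leq u(X^*)$ gives
$$u(\partial(F\cup X))=u(V)-u(F\cup X)\geq u(V)-u(X^*)-u(X)=m.$$
In either case the separating set $F\cap X$ is a fragment, so $F\subseteq X$ by minimality. Taking $X=B$ and $X=A$ yields (iii).

By (ii), there are $x,y\in A$ which generate $G$. Conjugation by either of them fixes an element of $A$, so (iv) follows from (iii).
\end{proof}

Now let $N$ be an abelian minimal normal subgroup of $G$, and let $p$ be the prime dividing $|N|$. We write $\bar x=xN$, and we use $\bar V$, $\bar\Lambda$, $\bar d$ and $\bar w$ for the objects attached to $G/N$. Thus, for a coset $C$ of $N$, the number $\bar w(C)$ is its weight as an element of $G/N$, while $w(C)$ is its weight as a subset of $G$. An element of $G$ is \emph{special} if it lies in a complement of $N$.

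Let $Z$ be the group of automorphisms of $G$ which act trivially on $N$ and on $G/N$. For $\sigma\in Z$, the element $[x,\sigma]=x^{-1}x^\sigma$ lies in $N$ and depends only on $\bar x$ and $\sigma$. Moreover
\begin{equation}\label{e:cocycle}
[x,\sigma\tau]=[x,\sigma][x,\tau],\qquad [xy,\sigma]=[x,\sigma]^y[y,\sigma].
\end{equation}
In particular $Z$ is an abelian $p$-group. Let $K_x$ be the stabiliser of $x$ in $Z$, and put $k(x)=|K_x|$. Both depend only on $\bar x$.

\begin{lem}\label{l:lift}
Suppose that $\bar x\sim\bar y$ in $G/N$.
\begin{enumerate}[(i)]
\item We have $K_x\cap K_y=1$. If $N$ is complemented, then $Z$ acts regularly on the complements and transitively on the special elements of each coset of $N$.
\item If $x$ is not special, then it is adjacent to every element of $\bar y$. If $x$ is special, then exactly $k(x)$ elements of $\bar y$ are not adjacent to $x$, and they are all special.
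\item The coset $\bar x$ meets $V$. If $x\in V$, then $x$ has exactly $d(x)/\bar d(\bar x)$ neighbours in $\bar y$. If $x\in V$ is special, then $k(x)\leq |N|/2$.
\item We have $w(\bar y)\geq\bar w(\bar y)$. If $y\in V$, then $w(y)\geq\bar w(\bar y)/|N|$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion holds because $G=\langle x,y,N\rangle$. Let $H$ and $H'$ be complements. For $h\in H$, let $h'$ be the element of $H'$ in $\bar h$. Then $hn\mapsto h'n$ is the unique element of $Z$ taking $H$ to $H'$. This proves (i).

Since $N$ is abelian and minimal normal, a proper subgroup which maps onto $G/N$ is a complement. Hence $H\mapsto H\cap\bar y$ is a bijection from the complements containing $x$ to the elements of $\bar y$ not adjacent to $x$. If there are such complements, then $K_x$ permutes them regularly. This proves (ii).

In the same way, the number of non-generating pairs in $\bar x\times\bar y$ is the number of complements. It does not depend on the generating pair $(\bar x,\bar y)$, and so it is less than $|N|^2$, as $G$ is $2$-generated. Thus $\bar x$ meets $V$. By (ii), $x$ has equally many neighbours in all cosets adjacent to $\bar x$. If $x\in V$ is special, then $k(x)<|N|$, and both numbers are powers of $p$. This proves (iii).

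For (iv), use (iii) to choose $z\in V$ with $\bar z\sim\bar y$ and $\bar w(\bar y)=1/\bar d(\bar z)$. The $d(z)/\bar d(\bar z)$ neighbours of $z$ in $\bar y$ each have weight at least $1/d(z)$, which gives the first inequality. If $y\in V$, then we may take $z\sim y$. The second inequality now follows from $d(z)\leq|N|\,\bar d(\bar z)$.
\end{proof}

\section{Groups without Hamiltonian cycles}\label{s:ham}

The groups in Theorem \ref{t:ham} are semidirect products in which more than half of the vertices lie in one proper subgroup. To count vertices we use a linear criterion for generation, of the kind found in \cite{LM} and \cite{CL}. The examples in (i) and (ii) are unbalanced versions of the groups with many isolated vertices given in \cite[\S2]{HL}.

\begin{lem}\label{l:count}
Let $H$ be a $2$-generated group. Let $M_1,\dots,M_r$ be pairwise non-isomorphic, nontrivial, absolutely irreducible $H$-modules, where $M_j$ has dimension $n_j$ over a field of prime order $q_j$ and $H^1(H,M_j)=0$. Put $M=\bigoplus_j M_j^{n_j}$ and $G=M\rtimes H$. Then, for $h\in V(H)$,
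$$|V(G)\cap hM|=|M|\prod_{j=1}^r\ \prod_{i=n_j-f_j(h)+1}^{n_j}(1-q_j^{-i}),\qquad\text{where } f_j(h)=\dim C_{M_j}(h).$$
In particular, $G$ is $2$-generated.
\end{lem}

\begin{proof}
Let $H=\langle h,h'\rangle$, and take $v=(v_{ji})$ and $v'=(v'_{ji})$ in $M$. The elements $hv$ and $h'v'$ fail to generate $G$ precisely when they lie in a maximal subgroup which supplements $M$. Such a subgroup meets $M$ in a maximal submodule. The maximal submodules are the kernels of the maps
$$\lambda: M\to M_j,\qquad v\mapsto\sum_i\lambda_iv_{ji},$$
where the $\lambda_i\in\mathbb F_{q_j}$ are not all zero. So the maximal supplements are the preimages of the complements of $M_j$ under the induced maps $G\to M_j\rtimes H$. These complements are conjugate to $H$ under $M_j$. Therefore generation fails if and only if, for some $j$ and $\lambda$, the pair $(\lambda(v),\lambda(v'))$ belongs to
$$E_j=\{(e-eh,\,e-eh'): e\in M_j\}.$$
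As $C_{M_j}(H)=0$, the space $E_j$ has dimension $n_j$. Hence $hv\sim h'v'$ if and only if, for each $j$, the $n_j$ pairs $(v_{ji},v'_{ji})$ give a basis of $M_j^2/E_j$.

The first projection induces a surjection $M_j^2/E_j\to M_j/[M_j,h]$, whose kernel is the image of $0\oplus M_j$. A spanning $n_j$-tuple in a quotient of an $n_j$-dimensional space lifts to a basis. So a suitable $v'$ exists if and only if, for each $j$, the vectors $v_{j1},\dots,v_{jn_j}$ span $M_j/[M_j,h]$. This space has dimension $f_j(h)$, and the formula follows by counting matrices of full rank.
\end{proof}

Recall that $H^1(H,M_j)=0$ if $H$ has a normal subgroup of order prime to $q_j$ which fixes no nonzero vector. This applies to every module used below.

\begin{proof}[Proof of Theorem \ref{t:ham}]
If $I$ is the set of vertices lying in some proper subgroup of $G$, then no two elements of $I$ are adjacent. So a path in $\Delta(G)$ has at most $2|V(G)\setminus I|+1$ vertices, and a cycle has at most $2|V(G)\setminus I|$.

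For (i), let $H=\langle s\rangle\times\langle t\rangle\cong C_2^2$. Take one-dimensional modules over $\mathbb F_3$ and $\mathbb F_5$ with kernel $\langle t\rangle$, and over $\mathbb F_3$, $\mathbb F_5$ and $\mathbb F_7$ with kernel $\langle s\rangle$. Then $G\cong D_{30}\times D_{210}$ and $|M|=1575$. By Lemma \ref{l:count}, the cosets $stM$, $tM$ and $sM$ contain $1575$, $840$ and $720$ vertices respectively, while $M$ contains none. Taking $I=stM$, we see that a path contains at most $3121$ of the $3135$ vertices.

For (ii), let $H=C_p^2$ and let $L_0,\dots,L_p$ be its subgroups of order $p$. Let $\Pi$ be a nonempty finite set of primes congruent to $1$ modulo $p$, and put $\eta=\prod_{q\in\Pi}(1-1/q)$. For each $q\in\Pi$ and $1\leq i\leq p$, take one module of order $q$ with kernel $L_i$. The resulting group $G$ is supersoluble, and $p$ is the smallest prime dividing its order. Let $I=V(G)\cap L_0M$. Lemma \ref{l:count} gives
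$$|I|=(p-1)|M|,\qquad |V(G)\setminus I|=p\eta|I|.$$
So a path has at most $3p\eta|V(G)|$ vertices. The sum of the reciprocals of the primes congruent to $1$ modulo $p$ diverges, and hence we can arrange that $3p\eta<\epsilon$.

For (iii), let $W$ be the natural module for ${\rm GL}_2(2)\cong\Sym_3$, and put $H=W^2\rtimes\Sym_3$. By Lemma \ref{l:count}, $V(H)$ consists of $32$ elements lying over $3$-cycles and $36$ elements lying over transpositions. Call these even and odd respectively. The three nonzero linear combinations $\lambda:W^2\to W$ induce epimorphisms $\pi_\lambda:H\to W\rtimes\Sym_3\cong\Sym_4$ with distinct kernels. Each of them sends the even vertices to $3$-cycles.

Let $h\cdot(v_1,v_2)$ be an odd vertex. By the proof of Lemma \ref{l:count}, the vectors $v_1,v_2$ span $W/[W,h]\cong\mathbb F_2$. Thus $\lambda(v_1,v_2)\in[W,h]$ for exactly one $\lambda$. Consequently one of the maps $\pi_\lambda$ sends this vertex to a transposition, and the other two send it to $4$-cycles.

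We now apply Lemma \ref{l:count} to $H$ and the following eight modules.
\begin{itemize}
\item The two-dimensional deleted permutation modules for $\Sym_3$ over $\mathbb F_5$ and $\mathbb F_7$. The fixed spaces of a transposition and a $3$-cycle have dimensions $1$ and $0$.
\item The three-dimensional deleted permutation modules for $\Sym_4$ over $\mathbb F_3$ and $\mathbb F_5$, pulled back along each $\pi_\lambda$. The fixed spaces of a transposition, a $3$-cycle and a $4$-cycle have dimensions $2$, $1$ and $0$.
\end{itemize}
The resulting group $G$ is soluble and $G/G'\cong H/H'\cong C_2$. The set $I=V(G)\cap G'$ consists of the vertices lying over even vertices of $H$. Therefore
$$\frac{|V(G)\setminus I|}{|I|}=\frac{36}{32}\,(1-5^{-2})(1-7^{-2})\prod_{q\in\{3,5\}}\frac{(1-q^{-2})(1-q^{-3})}{(1-q^{-3})^3}=\frac{48}{49}\left(\frac{405}{403}\right)^2<1,$$
and $\Delta(G)$ is not Hamiltonian.
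\end{proof}

\section{Connectivity for soluble groups}\label{s:sol}

Suppose that $G$ and $N$ form a counterexample to Proposition \ref{p:step}. We keep the notation of \S\ref{s:pre}, and we fix a separation $(A,T,B)$ with $w(T)<1$ as in Lemma \ref{l:atom}.

Let $Z_0$ be the stabiliser of $A$ in $Z$. By Lemma \ref{l:atom}, it also stabilises $B$, it contains $K_a$ for all $a\in A$, and it contains the inner automorphisms induced by $N$. Let $\bar A$ and $\bar B$ be the sets of cosets of $N$ which meet $A$ and $B$ respectively, and put $\bar T=\bar V\setminus(\bar A\cup\bar B)$.

Given $a\in A\cup B$, we say that a coset $C\in\bar\Lambda(\bar a)$ is \emph{covered by $a$} if every element of $C$ is adjacent to $a^\sigma$ for some $\sigma\in Z_0$. In that case every element of $C$ has weight at least $1/d(a)$, and $C$ is disjoint from whichever of $A$ and $B$ does not contain $a$.

\begin{lem}\label{l:half}
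Let $X\in\{A,B\}$. Assume that every element of $X$ is special, and that $X=A$ or $Z_0=Z$. Choose $a\in X$ with $k(a)$ minimal. Then at least half of the cosets in $\bar\Lambda(\bar a)$ are covered by $a$.
\end{lem}

\begin{proof}
We have $K_x\leq Z_0$ for all $x\in X$. By Lemma \ref{l:atom}(ii) there is $a'\in X$ with $a\sim a'$. Choose complements $H$ and $H'$ containing $a$ and $a'$ respectively. They are distinct.

We first show that $Z_0\neq 1$. This follows from Lemma \ref{l:lift}(i) if $Z_0=Z$, and it is clear if $N$ is not central. In the remaining case $X=A$ and $N$ is central. Then $|N|$ is prime, and it is odd because $N$ is complemented. Let $\iota$ and $\iota'$ be the automorphisms which invert $N$ and centralise $H$ and $H'$ respectively. Each fixes an element of $A$, so each stabilises $A$. They are distinct involutions, since their fixed subgroups are $H$ and $H'$. Hence $1\neq\iota\iota'\in Z_0$.

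Next we claim that
\begin{equation}\label{e:factor}
Z_0=K_a\times(K_z\cap Z_0)\quad\text{if $\bar z\in\bar\Lambda(\bar a)$ is not covered by $a$.}
\end{equation}
We may choose the representative $z$ so that $\langle a^\sigma,z\rangle$ is a complement for every $\sigma\in Z_0$. Given such a $\sigma$, let $\rho\in Z$ take $\langle a,z\rangle$ to $\langle a^\sigma,z\rangle$. Then $z^\rho=z$ and $a^\rho=a^\sigma$. So $\sigma\rho^{-1}\in K_a\leq Z_0$ and $\rho\in K_z\cap Z_0$. As $K_a\cap K_z=1$, the claim follows.

Left multiplication by $\bar a$ permutes $\bar\Lambda(\bar a)$. It therefore suffices to show that, for every $\bar y\in\bar\Lambda(\bar a)$, one of $\bar y$ and $\bar a\bar y$ is covered by $a$. Suppose that neither is. For $x\in G$ put
$$P_x=\{[x,\sigma]:\sigma\in Z_0\}.$$
By (\ref{e:cocycle}), this is a subgroup of $N$ of order $|Z_0:K_x\cap Z_0|$. It contains $[x,N]$, and so it is normalised by $x$. From (\ref{e:factor}) and $K_a\cap K_{a'}=1$ we obtain
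$$|P_y|=k(a)\leq k(a')\leq|Z_0:K_a|=|P_a|.$$
Applying (\ref{e:factor}) with $z=ay$, we can write any element of $P_a$ as $[a,\rho]$ with $\rho\in K_{ay}\cap Z_0$. Then $[a,\rho]^y[y,\rho]=[ay,\rho]=1$. Thus $P_a^y\leq P_y$, and it follows that $P_a=P_y$.

This subgroup is normalised by $a$, $y$ and $N$, so it is normal in $G$. Its order $k(a)$ is less than $|N|$, so it is trivial. But then $Z_0\leq K_a\cap K_y=1$, a contradiction.
\end{proof}

\begin{lem}\label{l:disjoint}
No coset of $N$ meets both $A$ and $B$.
\end{lem}

\begin{proof}
Suppose that $x\in A$ and $x'\in B$ lie in the same coset. If $x$ is not special, then $\Lambda(x')\subseteq\Lambda(x)$ by Lemma \ref{l:lift}(ii). This is impossible, because $x'$ has a neighbour in $B$. By symmetry both $x$ and $x'$ are special. Hence $x'=x^\sigma$ for some $\sigma\in Z$, and Lemma \ref{l:atom}(iii) gives $A^\sigma\subseteq B$. So every coset which meets $A$ also meets $B$. By the argument just given, every element of $A$ is special.

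Choose $a\in A$ as in Lemma \ref{l:half}, and put $k=k(a)$. For $C\in\bar\Lambda(\bar a)$, let $t(C)$ be the number of elements of $T\cap C$ of weight at least $1/d(a)$. The common neighbours of $a$ and $a^\sigma$ lie in $T$, so $t(C)\geq|N|-2k$. If $C$ is covered by $a$, then it is disjoint from $B$, hence also from $A$, and $t(C)=|N|$. Lemma \ref{l:half} now yields
$$w(T)\geq\frac{\bar d(\bar a)\,(|N|-k)}{d(a)}=1,$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
Let $A_1$ be the set of cosets in $\bar A$ with a neighbour in $\bar B$, and put $A_0=\bar A\setminus A_1$. Define $B_1$ and $B_0$ symmetrically. For $C\in\bar V$ put $c(C)=w(T\cap C)$. Lemma \ref{l:lift}(iv) gives
\begin{equation}\label{e:cost}
c(C)\geq\frac{|T\cap C|}{|N|}\,\bar w(C)\ \text{ for all } C\in\bar V,\qquad c(C)\geq\bar w(C)\ \text{ for } C\in\bar T.
\end{equation}

Let $C\in A_1$, say $C\sim\bar b$ with $b\in B$. By Lemma \ref{l:lift}, the element $b$ is special, and $A\cap C$ consists of at most $k(b)\leq|N|/2$ special elements. The special elements of $C$ form one $Z$-orbit, so they all lie in $V$. The other elements of $C$ lie in $V$ by Lemma \ref{l:lift}(ii). The same reasoning applies to $B_1$. Using Lemma \ref{l:disjoint}, we conclude that
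\begin{equation}\label{e:half}
|T\cap C|\geq|N|/2\quad\text{and}\quad c(C)\geq\bar w(C)/2\qquad\text{for } C\in A_1\cup B_1.
\end{equation}
In each of three cases we derive the contradiction $w(T)\geq 1$.

\medskip
\noindent\emph{Case 1: both $A_0$ and $B_0$ are nonempty.} The triples $(A_0,\bar T\cup A_1,\bar B)$ and $(\bar A,\bar T\cup B_1,B_0)$ are separations for $G/N$. Since $G/N$ has property (W), the bounds (\ref{e:cost}) and (\ref{e:half}) give
$$w(T)\geq\tfrac12\,\bar w(\bar T\cup A_1)+\tfrac12\,\bar w(\bar T\cup B_1)\geq 1.$$

\medskip
\noindent\emph{Case 2: both $A_0$ and $B_0$ are empty.} All elements of $A\cup B$ are special. Choose $v\in A\cup B$ with $k(v)$ maximal, and let $C\in\bar\Lambda(\bar v)$. We saw above that $C\cap(A\cup B)$ consists of at most $k(v)$ special elements. The set $C\setminus\Lambda(v)$ consists of exactly $k(v)$ special elements. All special elements of $C$ have the same weight, as they form a $Z$-orbit. Hence $w(T\cap C)\geq w(\Lambda(v)\cap C)$. Summing over $C$ gives $w(T)\geq w(\Lambda(v))\geq 1$.

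\medskip
\noindent\emph{Case 3: exactly one of $A_0$ and $B_0$ is empty.} Write $\{A,B\}=\{X,Y\}$, where $X_0$ is empty and $Y_0$ is not. All elements of $X$ are special.

We check that $Z_0=Z$ if $X=B$. Take $C\in A_0$. No element of $C$ has a neighbour in $B$, so $C$ is disjoint from $T\cup B$ by Lemma \ref{l:atom}(i) and (ii). Thus $A\cap C=V\cap C$. This set is nonempty and $Z$-invariant, so $Z_0=Z$ by Lemma \ref{l:atom}(iii).

We may therefore choose $a\in X$ as in Lemma \ref{l:half}. Put $D=\bar d(\bar a)$, $k=k(a)$ and $g=k/(|N|-k)$. Then
$$0<g\leq 1,\qquad \frac{|N|}{d(a)}=\frac{1+g}{D}.$$
Let $S=\bar T\cup Y_1$. The triple $(\bar X,S,Y_0)$ is a separation for $G/N$, so $\bar w(S)\geq 1$. Define $e(C)=c(C)-\bar w(C)/2$ for $C\in S$, and $e(C)=c(C)$ for $C\in\bar V\setminus S$. By (\ref{e:cost}) and (\ref{e:half}), the function $e$ is nonnegative. We claim that, for $C\in\bar\Lambda(\bar a)$,
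\begin{equation}\label{e:excess}
e(C)\geq\frac{1+g}{2D}\ \text{ if $C$ is covered by $a$},\qquad e(C)\geq\frac{1-g}{2D}\ \text{ otherwise}.
\end{equation}
Note that $\bar w(C)\geq 1/D$. There are three possibilities.
\begin{itemize}
\item Let $C\in\bar T$. Then $c(C)\geq\bar w(C)$, so $e(C)\geq c(C)/2\geq 1/(2D)$. If $C$ is covered, then $C\subseteq T$ and $c(C)\geq|N|/d(a)=(1+g)/D$.
\item Let $C\in\bar X=X_1$. Then $e(C)=c(C)\geq 1/(2D)$ by (\ref{e:half}). If $C$ is covered, then (\ref{e:half}) gives $c(C)\geq|N|/(2d(a))=(1+g)/(2D)$.
\item Let $C\in\bar Y$. Then $C\in Y_1$ and $C$ is not covered. The $|N|-k$ neighbours of $a$ in $C$ lie in $T$. Hence $c(C)\geq 1/D$, and $\bar w(C)\leq(1+g)\,c(C)$ by (\ref{e:cost}). So $e(C)\geq(1-g)\,c(C)/2\geq(1-g)/(2D)$.
\end{itemize}
This proves (\ref{e:excess}). At least half of the $D$ cosets in $\bar\Lambda(\bar a)$ are covered by $a$, and so
$$w(T)=\tfrac12\,\bar w(S)+\sum_{C\in\bar V}e(C)\geq\tfrac12+\tfrac12=1.$$
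This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sol}]
We show by induction on $|G|$ that every $2$-generated soluble group $G$ has property (W). By Proposition \ref{p:step}, we may assume that every minimal normal subgroup of $G$ has order $2$ and is complemented. The subgroup generated by the squares lies in every subgroup of index $2$. It therefore contains no minimal normal subgroup, and so it is trivial. Thus $G$ is trivial, $C_2$ or $C_2^2$. In these groups any two distinct elements of $V(G)$ are adjacent, so there are no separations and (W) holds.

Now let $T$ be a set of vertices whose removal disconnects $\Delta(G)$, and let $\delta$ be the minimum degree. If $G$ is not cyclic, then $d(x)$ is the degree of $x$, so every vertex has weight at most $1/\delta$. Property (W) gives $|T|\geq\delta\, w(T)\geq\delta$. If $G$ is cyclic, then each generator of $G$ is adjacent to all other vertices and so lies in $T$. The generators are the neighbours of the identity, and again $|T|\geq\delta$.
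\end{proof}

\section{Connectivity for simple groups}\label{s:simple}

Groups of prime order are covered by Theorem \ref{t:sol}, so in this section simple groups are nonabelian. The density of a subset $X$ of $G$ is $|X|/|G|$. We need four known results.

\begin{prop}\label{p:known}
\begin{enumerate}[(i)]
\item {\rm \cite{Dixon,KL,LS}} The proportion of pairs of elements which generate a simple group $G$ tends to $1$ as $|G|\to\infty$.
\item {\rm \cite[Theorem 1.1]{FGG}} There is a constant $c_0>0$ such that $d(x)\geq c_0|G|$ for every nontrivial element $x$ of every sufficiently large simple group $G$ of Lie type.
\item {\rm \cite{LP}} The proportion of elements of $\Sym_n$ which lie in a transitive subgroup not containing $\Alt_n$ tends to $0$ as $n\to\infty$.
\item {\rm \cite{Gluck}} For simple groups of Lie type over $\mathbb F_q$, the ratio $|\chi(x)|/\chi(1)$ tends to $0$ as $q\to\infty$, uniformly in the group, the element $x\neq 1$ and the irreducible character $\chi\neq 1$.
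\end{enumerate}
\end{prop}

The next lemma is a substitute for (ii) which includes the alternating groups. Its proof uses (iii) in the same way as Babai and Hayes \cite{BH}, and it discards permutations with short cycles as in \cite{FGG}.

\begin{lem}\label{l:large}
There is a constant $c_1>0$ such that, in every sufficiently large simple group $G$, each generating pair contains an element $x$ with $d(x)\geq c_1|G|$.
\end{lem}

\begin{proof}
By Proposition \ref{p:known}(ii) we may assume that $G=\Alt_n$. One element $x$ of the pair moves at least $n/2$ points. So there are at least $n/6$ disjoint pairs of points $\{i,i^x\}$, and an $x$-invariant set contains both or neither of the points in each pair.

Let $1\leq j\leq n/2$. Form a random set by including each point independently with probability $\theta=j/n$. It is $x$-invariant with probability at most $(1-2\theta(1-\theta))^{n/6}\leq e^{-j/6}$. Its most likely size is $j$, and its size is less than $2j$ with probability at least $1/2$. So it has size $j$ with probability at least $1/(4j)$. Hence the proportion of $j$-sets which are $x$-invariant is at most $4je^{-j/6}$.

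Let $y\in G$ be random, and fix a positive integer $J$. A given $j$-set is $y$-invariant with probability $1/\binom nj$. So $\langle x,y\rangle$ has an invariant set of size $j$ for some $J<j\leq n/2$ with probability at most $\sum_{j>J}4je^{-j/6}$. The probability that $y$ has no cycle of length at most $J$ tends, as $n\to\infty$, to $\exp(-\sum_{j\leq J}1/j)\geq 1/(eJ)$. Choose $J$ so that the first sum is less than $1/(2eJ)$. Then $\langle x,y\rangle$ is transitive with probability at least $1/(2eJ)-o(1)$, and Proposition \ref{p:known}(iii) finishes the proof.
\end{proof}

The following observation is known (see the introduction of \cite{FGG}). We include a proof for completeness.

\begin{lem}\label{l:field}
Consider a sequence of simple groups $G$ with $|G|\to\infty$ and $\delta(\Delta(G))/|G|\to 1$. Then all but finitely many of them are of Lie type, and the size of the underlying field tends to infinity.
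\end{lem}

\begin{proof}
Otherwise there is a subsequence of alternating groups, or of classical groups of growing dimension over a fixed field. Let $G$ act on the points in the first case. In the second, let it act on the singular $1$-spaces of the natural module, where all $1$-spaces count as singular for linear groups. This action is transitive of rank at most $3$.

Let $x$ be a $3$-cycle or a long root element respectively. In the latter case $x$ acts trivially on a subspace of codimension at most $2$. So $x$ fixes a proportion at least $c_2$ of the points, where $c_2>0$ is constant along the subsequence. For random $y\in G$, the number of common fixed points of $x$ and $y$ has mean at least $c_2$. Its second moment is at most the rank. By the Cauchy--Schwarz inequality, it is nonzero with probability at least $c_2^2/3$. Thus $d(x)\leq(1-c_2^2/3)|G|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
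Suppose that there is a sequence of simple groups $G$ with $|G|\to\infty$ for which $\Delta(G)$ is not maximally connected. Write $\delta=\delta(\Delta(G))$, and apply Lemma \ref{l:atom} with the constant function $u=1/\delta$. We obtain a separation $(A,T,B)$ into unions of conjugacy classes, with $|T|<\delta$ and $|A|\leq|B|$. Moreover $A$ contains a generating pair $a_1,a_2$. Let $\alpha$ and $\beta$ be the densities of $A$ and $B$.

No pair in $A\times B$ generates $G$, so $\alpha^2\leq\alpha\beta\to 0$ by Proposition \ref{p:known}(i). Since $\Lambda(a_1)$ and $\Lambda(a_2)$ are disjoint from $B$, Lemma \ref{l:large} gives $1-\beta\geq c_1$ for large $G$.

Let $a\in A$. No element of $B\langle a\rangle$ is adjacent to $a$, and $V(G)=G\setminus\{1\}$ by \cite{GK}. Hence
$$|B\langle a\rangle|\leq|G|-\delta\leq|G|-1-|T|=|A|+|B|.$$
The function $f_a(x)=|B\cap x\langle a\rangle|/|\langle a\rangle|$ on $G$ has mean $\beta$ and support $B\langle a\rangle$. Writing $\|f_a\|^2$ for its mean square, the Cauchy--Schwarz inequality gives
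\begin{equation}\label{e:cs}
\beta^2\leq(\alpha+\beta)\,\|f_a\|^2.
\end{equation}
Expand the characteristic function of $B$ as $\sum_\chi b_\chi\chi$, where $\chi$ runs over the irreducible complex characters. Then $b_1=\beta$ and $\sum_\chi|b_\chi|^2=\beta$. By the orthogonality relations, the density of $B\cap Bh^{-1}$ is $\sum_\chi|b_\chi|^2\chi(h)/\chi(1)$. Let $U_\chi$ be a module affording $\chi$. Averaging over $h\in\langle a\rangle$, we obtain
\begin{equation}\label{e:norm}
\|f_a\|^2=\beta^2+\sum_{\chi\neq 1}|b_\chi|^2\,\frac{\dim C_{U_\chi}(a)}{\chi(1)}.
\end{equation}

For $\chi\neq 1$ the fixed spaces of $a_1$ and $a_2$ on $U_\chi$ intersect trivially, so their dimensions have sum at most $\chi(1)$. Thus, for some $a\in\{a_1,a_2\}$,
$$\|f_a\|^2\leq\beta^2+\tfrac12(\beta-\beta^2)=\tfrac12\beta(1+\beta).$$
Now (\ref{e:cs}) yields $\beta(1-\beta)\leq\alpha(1+\beta)$, and so $\beta\leq 2\alpha/c_1\to 0$. It follows that the density of $T$ tends to $1$, and hence $\delta/|G|\to 1$. By Lemma \ref{l:field}, we may assume that $G$ is of Lie type over $\mathbb F_q$ with $q\to\infty$.

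As $G$ is not dihedral, some $a\in\{a_1,a_2\}$ has order at least $3$. By Proposition \ref{p:known}(iv), we have $\dim C_{U_\chi}(a)\leq(1/3+o(1))\chi(1)$ uniformly for $\chi\neq 1$. So (\ref{e:norm}) gives $\|f_a\|^2\leq(1/3+o(1))\beta$. Since $\alpha\leq\beta$, the inequality (\ref{e:cs}) now implies $\beta^2\leq(2/3+o(1))\beta^2$. This is impossible for large $G$.
\end{proof}

\end{document}
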